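\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\bir}{\simeq_{\mathrm{bir}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Nil}{Nil}

\begin{document}

\title[Homogeneous slices and the ML invariant]{Homogeneous slices and
varieties with trivial Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
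\thanks{\emph{2020 Mathematics Subject Classification}: 14R20, 13N15, 14E05.\\
\indent\emph{Key words}: locally nilpotent derivations, slices,
Makar-Limanov invariant, ruled varieties}

\begin{abstract}
Let $X$ be an affine variety of dimension at least $2$ with trivial
Makar-Limanov invariant. We give an elementary proof that $X$ is birational to
a product $Y\times\PP^2$. This was stated by Liendo, and proved by Daigle by
means of the Ruled Residue Theorem. Our proof uses no valuation theory. It
applies the slice lemma twice and constructs the two coordinates on $\PP^2$
directly. We include the converse, which completes the birational
characterization.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a short, self-contained proof of Liendo's
description of the birational classes that contain an affine variety with
trivial Makar-Limanov invariant. We first fix the terminology.

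Let $X=\Spec A$ be an affine variety over an algebraically closed field $\KK$
of characteristic $0$, and let $K=\Frac A$. A derivation of $A$ is
\emph{locally nilpotent} (an LND) if each element of $A$ is killed by one of
its powers. The LNDs of $A$ correspond to the $\GA$-actions on $X$. The
functions killed by all of them form the \emph{Makar-Limanov invariant}
$\ML(X)$ \cite{KaMa97}, which is called trivial when it equals $\KK$.

The main theorem of \cite{Lie10} asserts that, in dimension at least $2$, a
birational class contains an affine variety with trivial ML invariant exactly
when it contains a product $Y\times\PP^2$. The difficult part is to deduce the
product structure from $\ML(X)=\KK$. The argument in \cite{Lie10} takes two
nonzero LNDs with different kernels, and claims that $K$ has transcendence
degree $2$ over the field of their common rational invariants. Daigle
\cite[\S 2]{Dai18} pointed out that this claim is false (see also
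Example~\ref{example} below), and that a later argument of Dubouloz and Liendo
\cite{DuLi16} has a gap as well.

The only complete proof known to us is Daigle's
\cite[Prop.~2.2 and Cor.~2.3]{Dai18}. Like \cite{DuLi16}, it relies on the
Ruled Residue Theorem \cite{Ohm83}: for a valuation of a simple transcendental
extension $E(x)$, the residue field is either algebraic or ruled over the
residue field of $E$. A bound on the transcendence degree of residue fields
excludes the first case. This deduction is short, but its essential step,
splitting off a second variable, is performed by the quoted theorem.

Here we obtain the second variable in the same way as the first. One LND gives
$K=L(t)$, and hence a grading by the degree in $t$. The top homogeneous
component $D$ of a second LND has a homogeneous slice, that is, a homogeneous
element $s$ with $Ds=1$. If $u$ is a homogeneous element of least positive
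degree in $\ker D$, then $K=F(u,s)$, where $F$ is the degree $0$ part of
$\ker D$. Only two classical lemmas are needed, and each is proved below in a
few lines.

The tools are not new. Passing to the top component of an LND is standard
\cite{KaMa97,Fre06}. Alhajjar \cite{Alh15}, building on \cite{Dai10}, did this
for the filtration defined by another LND, in order to show that certain rings
are semi-rigid. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ13} used
homogeneous LNDs on affine cones to construct cylinders in their bases. Our
contribution is the observation that these techniques suffice to prove Liendo's
theorem. For the converse we use Daigle's construction
\cite[Prop.~2.1]{Dai18}, and only shorten the verification in the normal case.

Section~1 contains the two lemmas. In Section~2 we construct $F$, $u$ and $s$.
In Section~3 we deduce the birational characterization, Theorem~\ref{main}.

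Throughout, varieties are irreducible and reduced, and derivations are
$\KK$-linear. In Sections~1 and~2, $\KK$ may be any field of characteristic~$0$.

\section{Preliminaries}

For a derivation $D$ of a $\KK$-domain $R$ we put
$\Nil(D)=\bigcup_{n\geq 1}\ker D^n$. The extension of $D$ to a localization of
$R$, given by the quotient rule, is denoted by the same letter.

\subsection{Slices}

If $f\in\Nil(D)$ and $Df\neq 0$, then the last but one nonzero term $r$ of the
sequence $f,Df,D^2f,\dots$ satisfies $Dr\neq 0$ and $D^2r=0$. Such an element
$r$ is called a \emph{local slice}. Once $Dr$ is invertible, we have
$D(r/Dr)=1$. The next lemma is the classical slice theorem, cf.\
\cite[Prop.~2.1]{Wri81}.

\begin{lemma}\label{slice}
Let $D$ be a derivation of a $\KK$-domain $R$, with kernel $C$. If $s\in R$ and
$Ds=1$, then $s$ is transcendental over $C$ and $\Nil(D)=C[s]$.
\end{lemma}

\begin{proof}
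For a polynomial $P$ over $C$ we have $D(P(s))=P'(s)$. Hence
$C[s]\subseteq\Nil(D)$, and $D$ maps $C[s]$ onto itself. If $P$ has degree $m$
and leading coefficient $c\neq0$, then $D^m(P(s))=m!\,c\neq0$, so $P(s)\neq 0$.
Finally, let $D^nf=0$. By induction on $n$ we have $Df\in C[s]$. Thus $Df=Dg$
for some $g\in C[s]$, and $f\in g+C\subseteq C[s]$.
\end{proof}

\begin{corollary}\label{local}
Let $\partial$ be a nonzero LND of a $\KK$-domain $A$, and let $t\in A$ be a
local slice. Put $B=\ker\partial$, $S=B\setminus\{0\}$ and $L=\Frac B$. Then
$S^{-1}A=L[t]$, with $t$ transcendental over $L$.
\end{corollary}

\begin{proof}
We have $\partial(a/b)=(\partial a)/b$ for $a\in A$ and $b\in S$. So $\partial$
is locally nilpotent on $S^{-1}A$, with kernel $L$. Apply Lemma~\ref{slice} to
$t/\partial t$, noting that $\partial t\in S$.
\end{proof}

\subsection{Homogeneous components of a derivation}

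Let $R=\bigoplus_{i\in\ZZ}R_i$ be a graded $\KK$-domain and let $\delta$ be a
derivation of $R$. For $j\in\ZZ$, let $\delta_j$ be the linear map that sends
$h\in R_i$ to the component of $\delta h$ in $R_{i+j}$. Comparing components in
the Leibniz rule shows that $\delta_j$ is a derivation. For each $f\in R$ we
have $\delta f=\sum_j\delta_jf$, with finitely many nonzero terms.

\begin{lemma}\label{top}
Suppose that $\delta\neq0$ and that the field $\Frac R$ is finitely generated
over $\KK$. Then there is a largest integer $d$ with $\delta_d\neq0$, and every
homogeneous element of $\Nil(\delta)$ lies in $\Nil(\delta_d)$.
\end{lemma}

\begin{proof}
Choose a finite subset of $R$ that generates $\Frac R$. All but finitely many
$\delta_j$ vanish on this subset, and hence are zero. So $d$ exists. For
$h\in R_i$, the component of $\delta^nh$ in $R_{i+nd}$ is $\delta_d^nh$. Thus
$\delta^nh=0$ implies $\delta_d^nh=0$.
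\end{proof}

\section{Pairs of locally nilpotent derivations}

In this section we show how two LNDs give two independent variables in the
function field.

\begin{proposition}\label{pair}
Let $A$ be a finitely generated $\KK$-domain. Suppose that $A$ has nonzero LNDs
$\partial$ and $\delta$ with $\delta(\ker\partial)\neq0$. Then
$\Frac A=F(u,s)$, where $F$ is a subfield containing $\KK$ and $u,s$ are
algebraically independent over $F$.
\end{proposition}

\begin{proof}
Take $B=\ker\partial$, $L$ and $t$ as in Corollary~\ref{local}, so that
\[
B[t]\subseteq A\subseteq L[t]\subseteq R:=L[t,t^{-1}]\,.
\]
The ring $R$ is a localization both of $B[t]$ and of $A$. We grade it by
$R_i=Lt^i$. Every nonzero homogeneous element of $R$ is a unit.

Extend $\delta$ to $R$, and let $D=\delta_d$ be its top component, as in
Lemma~\ref{top}. By hypothesis, $\delta$ sends some element of $B\subseteq R_0$
to a nonzero element of $A\subseteq L[t]$. Therefore $d\geq0$.

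The elements of $B\cup\{t\}$ are homogeneous and lie in
$A\subseteq\Nil(\delta)$, so they lie in $\Nil(D)$. They are not all killed by
$D$, since $D\neq0$. Hence $D$ has a homogeneous local slice $r$, and
$s=r/Dr\in R_{-d}$ satisfies $Ds=1$. Let $C\subseteq R$ be the kernel of $D$. By
Lemma~\ref{slice}, $s$ is transcendental over $C$ and
\begin{equation}\label{sandwich}
B[t]\subseteq C[s]\subseteq R\,.
\end{equation}

The subring $C$ is graded and contains the inverses of its nonzero homogeneous
elements. So $F=C\cap R_0$ is a field containing $\KK$, and the degrees of these
elements form a subgroup $e\ZZ$ of $\ZZ$, with $e\geq0$. Since $t\in C[s]$ has
degree $1$ while $s$ has degree $-d\leq0$, we have $e>0$. Choose a nonzero
$u\in C\cap R_e$. Dividing a homogeneous element of $C$ by a suitable power of
$u$ gives an element of $F$, so $C=F[u,u^{-1}]$. Having positive degree, $u$ is
transcendental over $F$. Passing to fields of fractions in \eqref{sandwich}, we
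get $\Frac A=F(u,s)$.
\end{proof}

\begin{example}\label{example}
Let $A=\KK[x,y,t]$, $\partial=\partial_t$ and
$\delta=\partial_x+t\,\partial_y$. A common rational invariant is a function
$f(x,y)$ with $f_x+tf_y=0$, hence a constant. So $\Frac A$ has transcendence
degree $3$ over the field of common invariants, and that field cannot serve as
$F$. The proof above gives $D=t\,\partial_y$ and $F=\KK(x)$, and we may take
$s=y/t$ and $u=t$. Note that $\delta$ does not kill $F$.
\end{example}

\begin{remark}
The proof also recovers Daigle's result that $L=\Frac(\ker\partial)$ is ruled.
Put $g=\gcd(d,e)$ and $w=u^{d/g}s^{e/g}$. The degree $0$ part of
$F[u,u^{-1},s]$ is $F[w]$. So \eqref{sandwich} gives
$\ker\partial\subseteq F[w]\subseteq L$, and $L=F(w)$. On the other hand,
\cite[Prop.~2.2]{Dai18} also treats $\mathbb{A}^1$-fibrations in positive
characteristic, which our argument does not cover.
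\end{remark}

\section{Birational classes of varieties with trivial ML invariant}

From now on $\KK$ is algebraically closed of characteristic $0$. We can now
prove the theorem of Liendo and Daigle.

\begin{theorem}\label{main}
An affine variety $X$ with $\dim X\geq2$ and $\ML(X)=\KK$ is birational to
$Y\times\PP^2$ for some variety $Y$. Conversely, for every variety $Y$ there is
an affine variety $X\bir Y\times\PP^2$ with $\ML(X)=\KK$, and $X$ can be chosen
normal.
\end{theorem}

\begin{proof}
Write $X=\Spec A$. Since $\ML(X)\neq A$, there is a nonzero LND $\partial$ of
$A$. By Corollary~\ref{local}, $\ker\partial$ has transcendence degree
$\dim X-1\geq1$, so it contains a nonconstant function $b$. Since
$b\notin\ML(X)$, there is an LND $\delta$ with $\delta b\neq0$.
Proposition~\ref{pair} now gives $\Frac A=F(u,s)$. As a subextension of a
finitely generated extension of $\KK$, the field $F$ is finitely generated.
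Hence it is the function field of a variety $Y$, and $X\bir Y\times\PP^2$.

For the converse, apply Lemma~\ref{converse} below to the function field of $Y$.
\end{proof}

The construction that follows is taken from \cite[Prop.~2.1]{Dai18}. Given a
field $F=\KK(f_1,\dots,f_m)$ and two variables $x,y$, we put
\[
A=\KK[x,\,y,\,f_1x,\,f_1y,\,\dots,\,f_mx,\,f_my]\subseteq F[x,y]\,.
\]
Let $\widetilde A$ be the normalization of $A$. Both $A$ and $\widetilde A$ are
finitely generated $\KK$-algebras with field of fractions $F(x,y)$. Since
$F[x,y]$ is normal, it contains~$\widetilde A$.

\begin{lemma}\label{converse}
The varieties $\Spec A$ and $\Spec\widetilde A$ have trivial ML invariant.
\end{lemma}

\begin{proof}
The $F$-derivations $y\,\partial_x$ and $x\,\partial_y$ of $F[x,y]$ are locally
nilpotent, and their common kernel is $F$. So it suffices to check that each of
$A$ and $\widetilde A$ is stable under both derivations and meets $F$ in $\KK$.

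For $A$, stability is seen on the generators. The substitution $x=y=0$ fixes $F$
and maps $A$ to $\KK$, so $A\cap F=\KK$.

The same substitution, applied to an equation of integral dependence, shows that
every element of $\widetilde A\cap F$ is algebraic over $\KK$, and so lies in
$\KK$. For $c\in\KK$, the $F$-automorphism $(x,y)\mapsto(x+cy,y)$ preserves $A$,
and hence $\widetilde A$. Thus, for $f\in\widetilde A$, the expression
$f(x+cy,y)$ is a polynomial in $c$ whose values on $\KK$ lie in $\widetilde A$.
By interpolation its coefficients lie in $\widetilde A$, and the coefficient of
$c$ is $y\,\partial_xf$. The case of $x\,\partial_y$ is symmetric.
\end{proof}

\end{document}
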